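\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Faber--Krahn minimizers on the torus]{Spectral position and Faber--Krahn minimizers on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which subset of a flat two-dimensional torus has the lowest first
Dirichlet eigenvalue among subsets of a given area? Rearrangement
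answers this question for small areas only. We approach it through the
position of this eigenvalue in the \emph{Neumann} spectrum of the
optimal set.

We prove that on every flat torus an optimal set is a round disc, a
straight band or the complement of a single topological disc. For tori
of area at least $L^{2}$, where $L$ is the length of a shortest closed
geodesic, the three shapes occur in this order as the area grows, and
the disc gives way to the band exactly at the area
$\pi L^{2}/j_{0}^{2}$. This covers all rectangular tori. It also yields
the sharp Faber--Krahn inequality on the flat cylinder for every area.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Faber--Krahn minimizers}

Let $T$ be a flat two-dimensional torus. We denote its area by $|T|$ and
the length of its shortest closed geodesics by $L$. For an open set
$\Omega\subset T$ let $\lambda(\Omega)$ be the first Dirichlet
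eigenvalue of $-\Delta$. The \emph{Faber--Krahn profile} of $T$ is
\begin{equation}
\FK_{T}(A):=\min\left\{ \lambda(\Omega)~:~\Omega\subset T\text{ open},~|\Omega|=A\right\} ,\qquad0<A<|T|,
\end{equation}
and a set which attains the minimum is called a \emph{minimizer}. Sets
which differ by a null set are identified when we describe minimizers.
Lamboley and Sicbaldi \cite{LS} proved that minimizers exist and have a
smooth boundary. Our aim is to find their shape.

\begin{defn}
~
\begin{enumerate}
\item A \emph{band} is a domain bounded by two parallel closed geodesics.
It is a \emph{shortest band} if these geodesics have length $L$.
\item A smooth domain $\Omega\subset T$ is \emph{perforated} if
$T\setminus\Omega$ is homeomorphic to a closed disc.
\end{enumerate}
\end{defn}

The isoperimetric regions of $T$ are round discs, shortest bands and
complements of round discs \cite{HHM}. As long as $A\leq L^{2}/\pi$ the
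isoperimetric regions are discs, and the classical rearrangement proof
shows that discs minimize $\lambda$ as well (see \cite{Lena} for the
square torus). Beyond this area the proof is no longer sharp. It compares
the high level sets of an eigenfunction with discs and the low ones with
bands, and no function on $T$ has such level sets. There are also more
competitors than in the isoperimetric problem. Schlenk and Sicbaldi
\cite{SS} constructed wavy bands, of Delaunay type, which are critical
for $\lambda$ under the area constraint. To our knowledge the minimizers
on the square torus have not been identified for any $A>L^{2}/\pi$.

\subsection{Spectral position and stability}

Let $\Omega\subset T$ be a smooth domain with Neumann eigenvalues
$0=\mu_{0}<\mu_{1}\leq\mu_{2}\leq\ldots$. Following Band, Egger and
Taylor \cite{BET}, we call
\begin{equation}
N_{\Omega}(\lambda):=\left|\left\{ n\geq0~:~\mu_{n}<\lambda\right\} \right|
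\end{equation}
the \emph{spectral position} of $\lambda$. In \cite{BET} the domain is
cut out by a torus eigenfunction, along its gradient lines. The position
of the eigenvalue is found by separating even and odd functions, and a
low position is shown to restrict the geometry of the domain. We study
the same quantity for minimizers, which are cut out by an
eigenfunction through an overdetermined boundary condition.

We write $\Gamma:=\partial\Omega$, and denote by $\nu$ the outer normal
and by $\kappa$ the curvature of $\Gamma$, positive for a disc. With
$\lambda=\lambda(\Omega)$ we set
\begin{equation}
q[f,g]:=\int_{\Omega}\left(\nabla f\cdot\nabla g-\lambda fg\right),\qquad q[f]:=q[f,f],\qquad Q[f]:=q[f]+\int_{\Gamma}\kappa f^{2}.\label{eq:forms}
\end{equation}

\begin{defn}
A connected open set $\Omega\subset T$ with a smooth nonempty boundary is
\emph{extremal} if its first Dirichlet eigenfunction has a constant
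normal derivative on $\Gamma$. It is \emph{stable} if, in addition,
$Q[f]\geq0$ for all $f\in W^{1,2}(\Omega)$ with $\int_{\Gamma}f=0$.
\end{defn}

Minimizers are stable (Lemma \ref{lem:stable}). We shall see that
stability forces $\lambda(\Omega)$ to lie low in the Neumann spectrum of
$\Omega$, and the lower the richer the topology of $\Omega$. For a wavy
band, on the other hand, the boundary condition pushes the position one
step higher than is allowed.

\subsection{Minimizers on the torus}

Let $j_{0}\approx2.4048$ be the first zero of the Bessel function
$J_{0}$, and put
\begin{equation}
F(A):=\min\left\{ \frac{\pi j_{0}^{2}}{A},~\frac{\pi^{2}L^{2}}{A^{2}}\right\} ,\qquad A_{*}:=\frac{\pi L^{2}}{j_{0}^{2}}\approx0.5432\,L^{2}.
\end{equation}
For $A\leq A_{*}$ the value $F(A)$ is the eigenvalue of a round disc of
area $A$. This disc embeds in $T$, as its diameter is at most
$2L/j_{0}<L$. For $A\geq A_{*}$ it is the eigenvalue of a shortest band.
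Hence
\begin{equation}
\FK_{T}(A)\leq F(A)\leq\frac{\pi j_{0}^{2}}{A}.\label{eq:upper}
\end{equation}

\begin{thm}
\label{thm:main}Let $T$ be a flat torus.
\begin{enumerate}
\item \label{enu:classification}Every stable extremal domain
$\Omega\subset T$, and in particular every minimizer, is a round disc, a
band or a perforated domain. In the last case
$N_{\Omega}(\lambda(\Omega))=1$.
\item \label{enu:profile}Assume that $|T|\geq L^{2}$. There exists
$A_{T}$, with
\[
|T|-\frac{\pi}{8}L^{2}\leq A_{T}<|T|,
\]
such that $\FK_{T}(A)=F(A)$ if and only if $A\leq A_{T}$. The minimizers
are exactly the round discs for $A<A_{*}$, the round discs and the
shortest bands for $A=A_{*}$, and the shortest bands for
$A_{*}<A<A_{T}$. For $A>A_{T}$ all minimizers are perforated.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:cylinder}Every open subset $\Omega$ of the cylinder
$(\R/L\Z)\times\R$ of area $A\in(0,\infty)$ satisfies
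$\lambda(\Omega)\geq F(A)$. Equality holds only for round discs with
$A\leq A_{*}$ and for bands with $A\geq A_{*}$.
\end{cor}

\begin{rem}
Every rectangular torus satisfies $|T|\geq L^{2}$. Under this condition
$A_{T}>0.6\,|T|>A_{*}$, so that all three shapes occur. The tori which
part (\ref{enu:profile}) leaves out are those near the hexagonal one,
with $\frac{\sqrt{3}}{2}L^{2}\leq|T|<L^{2}$. For them we prove part
(\ref{enu:classification}) and enlarge the range in which discs are
optimal (Remark \ref{rem:hexagonal}), but we do not locate the
transitions. Nor do we compute $A_{T}$ or the shape of the hole.
\end{rem}

\begin{rem}
Cavalcante and Nunes \cite{CN} derived the stability criterion for
extremal domains in Riemannian manifolds. They classified the stable
domains of the round two-sphere (see \cite{Spheres} for higher
dimensions) and gave topological bounds on other surfaces. Part
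(\ref{enu:classification}) shows in particular that the wavy bands of
\cite{SS} are unstable already within a single period, and that so is
any other extremal annulus which is not a band.
\end{rem}

\begin{rem}
The closest earlier result to Corollary \ref{cor:cylinder} is due to
Buttazzo and Velichkov \cite[Example 5.4]{BV}. They considered a strip
with Neumann walls, which is one half of a cylinder, and found the
optimal sets for small and for large areas. The corollary closes the gap
between these two ranges (Section \ref{subsec:drops}).
\end{rem}

The paper is organized as follows. Section \ref{sec:basic} collects the
variational properties of minimizers. In Section
\ref{sec:classification} we bound the spectral position from both sides
and prove the first part of Theorem \ref{thm:main}. Section
\ref{sec:symmetry} reduces the second part to two propositions, which are
proved in Section \ref{sec:propositions}. Section \ref{sec:cylinder}
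treats the cylinder and mixed boundary conditions. One explicit
computation is left to Appendix \ref{sec:appendix}.

\section{Basic variational analysis of minimizers\label{sec:basic}}

We use the following form of the results of Lamboley and Sicbaldi
\cite[Theorems 1.1, 1.2 and Propositions 3.1, 3.2]{LS}. One has
\begin{equation}
\FK_{T}(A)=\min\left\{ \frac{\int_{T}|\nabla v|^{2}}{\int_{T}v^{2}}~:~0\neq v\in W^{1,2}(T),~|\{v\neq0\}|\leq A\right\} .\label{eq:functions}
\end{equation}
If $v$ attains this minimum, then $\{v\neq0\}$ is an open set of area
exactly $A$ with an analytic boundary, and $v$ is its first
eigenfunction. This set is connected, since the restriction of $v$ to a
component attains the minimum too. It is extremal by Hadamard's formula.

For an extremal domain $\Omega$ we always denote by $u$ the positive
first eigenfunction, normalized by $\nabla u=-\nu$ on $\Gamma$. Green's
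formula gives
\begin{equation}
q[u,f]=-\int_{\Gamma}f\qquad\text{for }f\in W^{1,2}(\Omega).\label{eq:green}
\end{equation}
Let $\tau$ be the positively oriented unit tangent of $\Gamma$, so that
$\nu'=\kappa\tau$ and $\tau'=-\kappa\nu$. Differentiating
$\nabla u=-\nu$ along $\Gamma$, and using that $\Delta u=0$ there, we get
\begin{equation}
(D^{2}u)\,\tau=-\kappa\tau,\qquad(D^{2}u)\,\nu=\kappa\nu\qquad\text{on }\Gamma.\label{eq:hessian}
\end{equation}
By the Gauss--Bonnet theorem $\int_{\Gamma}\kappa=2\pi\chi(\Omega)$,
where $\chi$ is the Euler characteristic. For a perforated domain this
integral equals $-2\pi$.

We extend $u$ to a smooth function on $T$ which is negative outside
$\overline{\Omega}$, and set $\Omega_{f}:=\{u+f>0\}$. The next expansion
is a version of the second variation formula in \cite{CJK}. We prove it
because we need it also for variations which change the area.

\begin{lem}
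\label{lem:expansion}Let $\Omega$ be extremal and let $f$ vary in a fixed
finite dimensional subspace of $C^{\infty}(T)$. Then $|\Omega_{f}|$ is a
smooth function of $f$ near $0$, and as $f\rightarrow0$,
\begin{align}
|\Omega_{f}| & =|\Omega|+\int_{\Gamma}f+\Or(\|f\|^{2}),\label{eq:area}\\
\int_{\Omega_{f}}\left(|\nabla(u+f)|^{2}-\lambda(u+f)^{2}\right) & =|\Omega|-|\Omega_{f}|+Q[f]+\Or(\|f\|^{3}).\label{eq:energy}
\end{align}
\end{lem}

\begin{proof}
Let $s$ be the arc length on $\Gamma$ and let $r$ be the signed distance
from $\Gamma$, positive outside $\Omega$. The area element is
$(1+\kappa r)\ud r\ud s$, and $u=-r+\frac{1}{2}\kappa r^{2}+\Or(r^{3})$
by (\ref{eq:hessian}). By the implicit function theorem
$\partial\Omega_{f}$ is a graph $r=\rho(s)$, which depends smoothly on
$f$, and
\[
\rho=f+f\,\partial_{\nu}f+\tfrac{1}{2}\kappa f^{2}+\Or(\|f\|^{3}).
\]
This gives (\ref{eq:area}). Let
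$E:=|\nabla(u+f)|^{2}-\lambda(u+f)^{2}+1$. By (\ref{eq:green}),
\[
\int_{\Omega}E=|\Omega|-2\int_{\Gamma}f+q[f].
\]
For $r$ between $0$ and $\rho$ we have
$E=2-2\kappa r-2\partial_{\nu}f+\Or(\|f\|^{2})$. Therefore
\[
\int_{\Omega_{f}}E-\int_{\Omega}E=\int_{\Gamma}\int_{0}^{\rho}E\,(1+\kappa r)\ud r\ud s=\int_{\Gamma}\left(2f+\kappa f^{2}\right)+\Or(\|f\|^{3}).
\]
The sum of the last two formulas is (\ref{eq:energy}).
\end{proof}

\begin{lem}
\label{lem:stable}~
\begin{enumerate}
\item Every minimizer is stable.
\item The profile $\FK_{T}$ is continuous and non-increasing. It tends to
$\infty$ as $A\rightarrow0$ and to $0$ as $A\rightarrow|T|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be a minimizer and let $f$ be smooth with
$\int_{\Gamma}f=0$. By (\ref{eq:area}) there are constants
$c(t)=\Or(t^{2})$ such that $|\Omega_{tf+c(t)}|=|\Omega|$ for small $t$.
For the perturbation $tf+c(t)$ the left side of (\ref{eq:energy}) is
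non-negative by minimality, and the right side is
$t^{2}Q[f]+\Or(t^{3})$. Hence $Q[f]\geq0$, and the first part follows by
density.

Monotonicity is clear from (\ref{eq:functions}). Lower semicontinuity
follows from (\ref{eq:functions}), Rellich's theorem and Fatou's lemma.
Upper semicontinuity follows from Lemma \ref{lem:expansion} with constant
$f$. A function as in (\ref{eq:functions}) satisfies
$\|v\|_{L^{2}}^{2}\leq A^{1/2}\|v\|_{L^{4}}^{2}\leq CA^{1/2}\|v\|_{W^{1,2}}^{2}$,
which gives the limit at $0$. The limit at $|T|$ holds because a point
has zero capacity.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part (\ref{enu:classification})\label{sec:classification}}

We denote by $\beta(\Omega)$ the first Betti number of $\Omega$. The
upper bound on the spectral position comes from testing $Q$ on the
components of vector fields. Harmonic fields were used in this way by Ros
\cite{Ros} for minimal surfaces. The link between tangent fields and the
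Neumann spectrum, identity (\ref{eq:bochner}) below, is the basis of
Rohleder's approach to the Neumann problem \cite{Rohleder}.

\begin{prop}
\label{prop:position-upper}A stable extremal domain $\Omega\subset T$
satisfies
\begin{equation}
N_{\Omega}(\lambda(\Omega))+\beta(\Omega)\leq3.\label{eq:position}
\end{equation}
\end{prop}

\begin{proof}
Let $X=(X_{1},X_{2})$ be a smooth vector field on $\overline{\Omega}$
which is tangent to $\Gamma$. We have
$|DX|^{2}=(\dv X)^{2}+(\curl X)^{2}-2\det DX$. By Stokes' theorem and
$\tau'=-\kappa\nu$,
\[
2\int_{\Omega}\det DX=\int_{\Gamma}\left(X_{1}X_{2}'-X_{2}X_{1}'\right)=\int_{\Gamma}\kappa|X|^{2}.
\]
Thus the curvature term of $Q$ cancels, and
\begin{equation}
Q[X_{1}]+Q[X_{2}]=\int_{\Omega}\left((\dv X)^{2}+(\curl X)^{2}-\lambda|X|^{2}\right).\label{eq:bochner}
\end{equation}

Let $\mathcal{H}$ be the space of tangent fields $h$ with
$\dv h=\curl h=0$. By the Hodge theorem
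$\dim\mathcal{H}=\beta(\Omega)$, and $\mathcal{H}$ is orthogonal in
$L^{2}$ to all gradients. Let $\psi_{n}$ be orthonormal Neumann
eigenfunctions and write $N=N_{\Omega}(\lambda)$. The fields
\[
X=h+\sum_{n=1}^{N-1}c_{n}\nabla\psi_{n},\qquad h\in\mathcal{H},\quad c_{n}\in\R,
\]
are tangent to $\Gamma$ and form a space of dimension
$\beta(\Omega)+N-1$. For a non-zero field in this space
(\ref{eq:bochner}) gives
\[
Q[X_{1}]+Q[X_{2}]=-\lambda\int_{\Omega}|h|^{2}+\sum_{n=1}^{N-1}c_{n}^{2}\mu_{n}(\mu_{n}-\lambda)<0.
\]
By stability $\int_{\Gamma}X_{1}$ and $\int_{\Gamma}X_{2}$ cannot both
vanish. So $X\mapsto\int_{\Gamma}X$ is an injective linear map into
$\R^{2}$, and $\beta(\Omega)+N-1\leq2$.
\end{proof}

For the lower bound we use the derivatives of $u$ as Neumann test
functions, as Payne \cite{Payne} and Levine and Weinberger \cite{LW} did
for convex domains. Here extremality takes the place of convexity.

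\begin{prop}
\label{prop:position-lower}Let $\Omega\subset T$ be an extremal domain
which is homeomorphic to an annulus and is not a band. Then
$N_{\Omega}(\lambda(\Omega))\geq3$.
\end{prop}

\begin{proof}
For a unit vector $e$ let $u_{e}:=e\cdot\nabla u$. Then
$-\Delta u_{e}=\lambda u_{e}$ and $\int_{\Omega}u_{e}=0$. By
(\ref{eq:hessian}), on $\Gamma$ we have
\[
u_{e}=-\cos\vartheta,\qquad\partial_{\nu}u_{e}=\kappa\cos\vartheta,
\]
where $\vartheta$ is the angle from $e$ to $\nu$. Since
$\vartheta'=\kappa$,
\[
q[u_{e}]=-\int_{\Gamma}\kappa\cos^{2}\vartheta=-\frac{1}{2}\int_{\Gamma}\kappa-\frac{1}{4}\int_{\Gamma}(\sin2\vartheta)'=-\pi\chi(\Omega)=0.
\]

Assume that $N_{\Omega}(\lambda)\leq2$, that is, $\mu_{2}\geq\lambda$.
Choose $e$ such that $u_{e}$ is orthogonal to $\psi_{1}$. It is also
orthogonal to the constants, so its Neumann expansion contains only
eigenvalues $\mu_{n}\geq\lambda$. As $q[u_{e}]=0$, it lies in the Neumann
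eigenspace of $\lambda$. Hence $\kappa\cos\vartheta=0$ on $\Gamma$. On an
arc where $\kappa\neq0$ the angle $\vartheta$ is strictly monotone, so no
such arc exists. Both components of $\Gamma$ are therefore closed
geodesics. Being disjoint they are parallel, and $\Omega$ is a band, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main},(\ref{enu:classification})]
Let $\Omega$ be stable, of genus $g$ and with $n\geq1$ boundary
components. Since $N_{\Omega}(\lambda)\geq1$, Proposition
\ref{prop:position-upper} gives $\beta(\Omega)=2g+n-1\leq2$. This leaves
four cases.

If $(g,n)=(0,1)$, then $\overline{\Omega}$ lifts to the plane. By
Serrin's theorem \cite{Serrin}, a smooth bounded planar domain which
carries a positive solution of $-\Delta u=\lambda u$, with zero Dirichlet
data and constant Neumann data, is a round disc.

If $(g,n)=(0,2)$, then $N_{\Omega}(\lambda)\leq2$ by
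(\ref{eq:position}), and $\Omega$ is a band by Proposition
\ref{prop:position-lower}.

The case $(g,n)=(0,3)$ is excluded by a plane wave, a test function
familiar from \cite{Friedlander,Filonov}. Any two closed curves in a
surface of genus zero have intersection number zero. So the image of
$H_{1}(\overline{\Omega})$ in the lattice of $T$ has rank at most one.
Let $e$ be a unit vector orthogonal to this image. The functions
$f_{1}=\cos(\sqrt{\lambda}\,e\cdot\boldsymbol{x})$ and
$f_{2}=\sin(\sqrt{\lambda}\,e\cdot\boldsymbol{x})$ are single valued on
$\overline{\Omega}$ and solve $-\Delta f=\lambda f$. As $u$ vanishes on
$\Gamma$ we get $q[u,f_{i}]=0$, and so $\int_{\Gamma}f_{i}=0$ by
(\ref{eq:green}). But
$Q[f_{1}]+Q[f_{2}]=\int_{\Gamma}\kappa=-2\pi$, which contradicts
stability.

If $(g,n)=(1,1)$, then $T\setminus\Omega$ is a compact connected surface
with one boundary component and Euler characteristic one. Hence it is a
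disc, and (\ref{eq:position}) gives $N_{\Omega}(\lambda)=1$.
\end{proof}

\begin{rem}
\label{rem:dichotomy}Together with (\ref{eq:upper}) this shows that a
minimizer which is not perforated is a round disc with $A\leq A_{*}$ or a
shortest band with $A\geq A_{*}$. In both cases $\FK_{T}(A)=F(A)$.
\end{rem}

\section{Symmetry reduction and proof of Theorem \ref{thm:main},(\ref{enu:profile})\label{sec:symmetry}}

It remains to decide when a minimizer is perforated. Fix a foliation of
$T$ by parallel closed geodesics of length $\ell$, which we call fibres.
A function $v\geq0$ on $T$ lifts to the cylinder $(\R/\ell\Z)\times\R$.
We replace it on every fibre by its symmetric decreasing rearrangement,
centred at $0$. This operation does not distinguish a function on the
circle from its translates. Therefore the result, $v^{\sharp}$, is a
function on the \emph{rectangular} torus $T^{\sharp}$ with sides $\ell$
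and $|T|/\ell$. It is equimeasurable with $v$ on every fibre, and
$\int|\nabla v^{\sharp}|^{2}\leq\int|\nabla v|^{2}$ by the
P\'olya--Szeg\H{o} inequality for this symmetrization (see
\cite{Kawohl}). In particular,
\begin{equation}
\FK_{T^{\sharp}}\leq\FK_{T}.\label{eq:steiner}
\end{equation}

\begin{lem}
\label{lem:steiner}Assume that the shortest closed geodesics of
$T^{\sharp}$ also have length $L$, and that
$\FK_{T^{\sharp}}(A)=\FK_{T}(A)$. If $\Omega\subset T$ is a perforated
minimizer of area $A$, with $u$ extended by zero, then
$\Omega^{\sharp}:=\{u^{\sharp}>0\}$ is a perforated minimizer in
$T^{\sharp}$.
\end{lem}

\begin{proof}
The function $u^{\sharp}$ attains the minimum in (\ref{eq:functions}), so
$\Omega^{\sharp}$ is a minimizer. The disc $T\setminus\Omega$ contains no
closed geodesic. Hence $\Omega$ meets every fibre, and so does
$\Omega^{\sharp}$. By Remark \ref{rem:dichotomy}, if $\Omega^{\sharp}$ is
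not perforated then it is a band orthogonal to the fibres. In this case
$\Omega$ meets every fibre in a set of the same length $d<\ell$, and
$\lambda(\Omega)=\pi^{2}/d^{2}$. By the one-dimensional Poincar\'e
inequality, the derivative of $u$ along the fibres already contributes
$\lambda(\Omega)\int u^{2}$ to $\int|\nabla u|^{2}$. So $u$ is constant
in the orthogonal direction and $\Gamma$ is a closed geodesic. This is
impossible, as $\Gamma$ bounds a disc.
\end{proof}

The second part of the theorem rests on the next two propositions, whose
proofs are given in Section \ref{sec:propositions}. The point of the
constant in the first one is that $5.78<j_{0}^{2}\approx5.7832$.

\begin{prop}
\label{prop:symmetric}Let $\Omega$ be a perforated minimizer in
$(\R/L\Z)\times(\R/b\Z)$, where $b\geq L$. Assume that its eigenfunction
$u(x,y)$, extended by zero, is even in $y$ and non-increasing in
$y\in[0,b/2]$. Then $\lambda(\Omega)<(5.78/b)^{2}$.
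\end{prop}

\begin{prop}
\label{prop:profile}Let $T$ be a flat torus which has a perforated
minimizer of area $A_{0}$, and let $G_{k}(A):=A^{k}\,\FK_{T}(A)$.
\begin{enumerate}
\item \label{enu:no-min}Neither $G_{1}$ nor $G_{2}$ has a local minimum,
strict or not, at $A_{0}$.
\item \label{enu:hole}If $G_{2}(A)\geq G_{2}(A_{0})$ for all $A<A_{0}$
close to $A_{0}$, then $|T|-A_{0}\leq\frac{\pi}{8}L^{2}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main},(\ref{enu:profile})]
Let $b:=|T|/L\geq L$ and $R:=(\R/L\Z)\times(\R/b\Z)$. By Lemma
\ref{lem:stable} there is an area $A'$ with
$\FK_{R}(A')=(5.78/b)^{2}$. For $A\leq A'$ we take a minimizer in $R$ and
symmetrize it in the variable $y$. The resulting minimizer has eigenvalue
at least $(5.78/b)^{2}$, so by Proposition \ref{prop:symmetric} it is not
perforated. By Remark \ref{rem:dichotomy}, $\FK_{R}=F$ on $(0,A']$. Since
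\begin{equation}
F(A_{*})=\left(j_{0}^{2}/L\right)^{2}>(5.78/b)^{2},\label{eq:margin}
\end{equation}
we have $A'>A_{*}$. Symmetrization along shortest geodesics of $T$ has
$T^{\sharp}=R$. So (\ref{eq:steiner}) and (\ref{eq:upper}) give
\[
\FK_{T}=F\qquad\text{on }(0,A_{*}].
\]

On $[A_{*},|T|)$ we have $G_{2}\leq\pi^{2}L^{2}=G_{2}(A_{*})$. Let $S$ be
the set of areas in this interval with $G_{2}<\pi^{2}L^{2}$, that is,
with $\FK_{T}<F$. It is open and nonempty by Lemma \ref{lem:stable}, and
all minimizers with area in $S$ are perforated. Let $A_{0}<|T|$ be such
that $[A_{*},A_{0}]$ meets $S$. Every point at which $G_{2}$ attains its
minimum over $[A_{*},A_{0}]$ belongs to $S$. It is not $A_{*}$, and by
Proposition \ref{prop:profile},(\ref{enu:no-min}) it is not an interior
point. Hence it is $A_{0}$. This shows that $A_{0}\in S$, and by
Proposition \ref{prop:profile},(\ref{enu:hole}) that
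$A_{0}\geq|T|-\frac{\pi}{8}L^{2}$. Consequently $S=(A_{T},|T|)$ with
$A_{T}\geq|T|-\frac{\pi}{8}L^{2}$.

In view of Remark \ref{rem:dichotomy}, it only remains to exclude
perforated minimizers of area $A<A_{T}$. If $A\neq A_{*}$, then $G_{1}$
or $G_{2}$ is constant near $A$, and Proposition
\ref{prop:profile},(\ref{enu:no-min}) applies. If $T$ had a perforated
minimizer of area $A_{*}$, we could apply Lemma \ref{lem:steiner} twice,
first to pass from $T$ to $R$ and then in the variable $y$. This would
give a symmetric perforated minimizer in $R$ with eigenvalue $F(A_{*})$,
contrary to Proposition \ref{prop:symmetric} and (\ref{eq:margin}).
\end{proof}

\begin{rem}
\label{rem:hexagonal}If $b=|T|/L<L$, then the shortest closed geodesics
of $R$ have length $b$. The theorem for $R$, together with
(\ref{eq:steiner}), gives $\FK_{T}(A)=\pi j_{0}^{2}/A$ for
$A\leq\pi b^{2}/j_{0}^{2}$. By Proposition
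\ref{prop:profile},(\ref{enu:no-min}) discs are the only minimizers below
this area. Since $b\geq\frac{\sqrt{3}}{2}L$, on every flat torus discs
are the only minimizers for $A<\frac{3}{4}A_{*}\approx0.407\,L^{2}$. The
classical argument stops at $L^{2}/\pi\approx0.318\,L^{2}$.
\end{rem}

\section{Proofs of Propositions \ref{prop:symmetric} and \ref{prop:profile}\label{sec:propositions}}

For the first proposition we pair an even test function with an odd one,
in such a way that their squares add up to one. The odd function has zero
boundary mean by symmetry, and so only the even one has to be balanced.

\begin{proof}[Proof of Proposition \ref{prop:symmetric}]
We rescale the torus so that $\lambda(\Omega)=1$. Then
$A:=|\Omega|\leq\pi j_{0}^{2}$ by (\ref{eq:upper}). Assume by
contradiction that $m:=b/2\geq2.89$.

We call a Lipschitz function $\theta:[0,m]\rightarrow[0,\pi]$ with
$\theta(0)=0$ and $\theta(m)=\pi$ a \emph{phase}, and extend it to
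$[-m,m]$ as an odd function. Then $\cos\theta(y)$ and $\sin\theta(y)$ are
Lipschitz functions on the torus, and $\int_{\Gamma}\sin\theta=0$ since
$\Omega$ is symmetric. As $\int_{\Gamma}\kappa=-2\pi$,
\[
Q[\cos\theta]+Q[\sin\theta]=\int_{\Omega}\theta'(y)^{2}-A-2\pi.
\]
By stability, every phase with $\int_{\Gamma}\cos\theta=0$ satisfies
\begin{equation}
\int_{\Omega}\theta'(y)^{2}\geq A+2\pi\geq\left(1+\frac{2}{j_{0}^{2}}\right)A>1.345\,A.\label{eq:phase-lower}
\end{equation}
We shall find two phases with
\begin{equation}
\int_{\Gamma}\cos\theta_{0}\leq0\leq\int_{\Gamma}\cos\theta_{1},\qquad\int_{\Omega}\theta_{i}'(y)^{2}\leq1.34\,A\quad(i=0,1).\label{eq:two-phases}
\end{equation}
Some convex combination $\theta$ of them has $\int_{\Gamma}\cos\theta=0$,
by continuity. It also has $\int_{\Omega}\theta'^{2}\leq1.34\,A$, by
convexity, and this contradicts (\ref{eq:phase-lower}).

Let $U(y):=\int u(x,y)\ud x$ and let $a(y)$ be the length of the section
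of $\Omega$ at height $y$. Both functions are even, and they are
non-negative and non-increasing on $[0,m]$. For a Lipschitz function $c$
on $[0,m]$ we write $C(y):=\int_{0}^{y}c$. By (\ref{eq:green}) and an
integration by parts,
\begin{equation}
\frac{1}{2}\int_{\Gamma}c(|y|)=\int_{0}^{m}\left(Uc-U'c'\right)\ud y=U(m)C(m)+\int_{0}^{m}(-U')\left(c'+C\right)\ud y.\label{eq:sign}
\end{equation}

Take $\theta_{0}(y):=\min\{ky,\pi\}$ with $k:=\max\{1,\pi/m\}$, and let
$c=\cos\theta_{0}$. Then $c'+C=(k^{-1}-k)\sin ky\leq0$ for $y\leq\pi/k$,
and $c'+C=C=\pi/k-y\leq0$ for $y>\pi/k$. Also $C(m)\leq0$. Thus
$\int_{\Gamma}\cos\theta_{0}\leq0$ by (\ref{eq:sign}). Moreover
$\theta_{0}'^{2}\leq(\pi/2.89)^{2}<1.19$.

The second phase is constructed in Lemma \ref{lem:phase}. It is convex,
it satisfies $\frac{1}{m}\int_{0}^{m}\theta_{1}'^{2}\leq1.34$, and
$\cos\theta_{1}\geq c$ for a Lipschitz function $c$ with $c'+C\geq0$ and
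$C(m)\geq0$. By (\ref{eq:sign}) we get
$\int_{\Gamma}\cos\theta_{1}\geq\int_{\Gamma}c(|y|)\geq0$. Since
$\theta_{1}'^{2}$ is non-decreasing and $a$ is non-increasing,
Chebyshev's integral inequality gives
\[
\int_{\Omega}\theta_{1}'^{2}=2\int_{0}^{m}\theta_{1}'^{2}\,a\ud y\leq1.34\cdot2\int_{0}^{m}a\ud y=1.34\,A.
\]
This proves (\ref{eq:two-phases}).
\end{proof}

For the second proposition we bound the profile from above by means of
the level sets of $u$. The argument is modelled on the differential
inequality of Bavard and Pansu \cite{BP} for the isoperimetric profile.

\begin{proof}[Proof of Proposition \ref{prop:profile}]
Let $\Omega$ be the perforated minimizer, let $\lambda=\FK_{T}(A_{0})$,
and let $p$ be the length of $\Gamma$. Define
\[
\gamma:=\frac{A_{0}}{\lambda\int_{\Omega}u^{2}}.
\]
By (\ref{eq:green}) we have $p=\lambda\int_{\Omega}u$. The disc
$T\setminus\Omega$ lifts to the plane. So the isoperimetric and the
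Cauchy--Schwarz inequalities give
\begin{equation}
4\pi\left(|T|-A_{0}\right)\leq p^{2}\leq\lambda^{2}A_{0}\int_{\Omega}u^{2}=\frac{\lambda A_{0}^{2}}{\gamma}.\label{eq:perimeter}
\end{equation}

We apply Lemma \ref{lem:expansion} to the constant function $f=t$ and
write $|\Omega_{t}|=(1+\delta)A_{0}$. Then
$\delta A_{0}=pt+\Or(t^{2})$, so that $\delta$ takes all small values of
both signs. We have
\[
\int_{\Omega_{t}}(u+t)^{2}=\int_{\Omega}u^{2}+\frac{2pt}{\lambda}+\Or(t^{2})=\frac{A_{0}}{\gamma\lambda}\left(1+2\gamma\delta+\Or(\delta^{2})\right).
\]
By (\ref{eq:upper}),
$Q[1]=-\lambda A_{0}-2\pi\leq-\lambda A_{0}(1+2/j_{0}^{2})$. By
(\ref{eq:perimeter}),
$t^{2}\geq\gamma\delta^{2}/\lambda+\Or(|\delta|^{3})$. Hence
(\ref{eq:energy}) yields
\[
\int_{\Omega_{t}}\left(|\nabla u|^{2}-\lambda(u+t)^{2}\right)\leq-A_{0}\left(\delta+\left(1+\frac{2}{j_{0}^{2}}\right)\gamma\delta^{2}\right)+\Or(|\delta|^{3}).
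\]
Using $(u+t)_{+}$ as a test function in (\ref{eq:functions}) we obtain
\begin{equation}
\FK_{T}\left((1+\delta)A_{0}\right)\leq\lambda\left(1-\gamma\delta+\left(1-\frac{2}{j_{0}^{2}}\right)\gamma^{2}\delta^{2}+\Or(|\delta|^{3})\right).\label{eq:barrier}
\end{equation}
On the other hand, $G_{k}((1+\delta)A_{0})\geq G_{k}(A_{0})$ means that
\begin{equation}
\FK_{T}\left((1+\delta)A_{0}\right)\geq\lambda\left(1-k\delta+\frac{k(k+1)}{2}\delta^{2}+\Or(|\delta|^{3})\right).\label{eq:local-min}
\end{equation}

If (\ref{eq:local-min}) holds for all small $\delta$, then comparison
with (\ref{eq:barrier}) gives $\gamma=k$ and
$1-2/j_{0}^{2}\geq(k+1)/(2k)$. For $k=1,2$ the right side is at least
$\frac{3}{4}$, whereas $1-2/j_{0}^{2}<0.66$. This proves part
(\ref{enu:no-min}).

If (\ref{eq:local-min}) holds with $k=2$ for small $\delta<0$, then
$\gamma\geq2$. As $\lambda A_{0}^{2}\leq\pi^{2}L^{2}$ by
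(\ref{eq:upper}), inequality (\ref{eq:perimeter}) gives
$4\pi(|T|-A_{0})\leq\pi^{2}L^{2}/2$. This is part (\ref{enu:hole}).
\end{proof}

\section{The cylinder and mixed boundary conditions\label{sec:cylinder}}

\subsection{The flat cylinder}

A bounded subset of the cylinder embeds in a long rectangular torus. The
only extra work is to show that an optimal set is bounded. For this we
adapt the non-degeneracy argument of Alt and Caffarelli \cite{AC}.

\begin{proof}[Proof of Corollary \ref{cor:cylinder}]
A compactly supported function on the cylinder may be regarded as a
function on $(\R/L\Z)\times(\R/b\Z)$ for all large $b$, and
$A_{T}\rightarrow\infty$ as $b\rightarrow\infty$. So Theorem
\ref{thm:main},(\ref{enu:profile}), formula (\ref{eq:functions}) and a
cut-off in $y$ give
\begin{equation}
\int|\nabla v|^{2}\geq F(A)\int v^{2}\qquad\text{for all }v\in W^{1,2}\text{ with }|\{v\neq0\}|\leq A.\label{eq:cylinder}
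\end{equation}
This proves the inequality.

Assume that $\lambda:=\lambda(\Omega)=F(A)$. As $\Omega$ has finite area,
it has a first eigenfunction $u\geq0$, which we now normalize in $L^{2}$
and extend by zero. Since $F$ is strictly decreasing, $\{u>0\}$ has full
measure in $\Omega$. We have $-\Delta u\leq\lambda u$ weakly on the
cylinder. By the local bound for subsolutions,
$\varepsilon:=\operatorname{ess\,sup}_{y>t-1}u$ tends to zero as
$t\rightarrow\infty$.

Put $t':=t+\pi/(2\sqrt{\lambda})$ and
$\alpha:=|\{u>0\}\cap\{y>t'\}|$. Let
$w(y):=\varepsilon\cos(\sqrt{\lambda}(y-t))$ on $[t,t']$ and $w:=0$ for
$y>t'$. Let $z:=(u-w)_{+}$ for $y>t$ and $z:=0$ otherwise. Then
$z\in W_{0}^{1,2}(\Omega)$, and so $q[u,z]=0$. It follows that
\[
q[u-z]=q[z]=-q[w,z]=\varepsilon\sqrt{\lambda}\int_{\{y=t'\}}z\ud x\leq\varepsilon\sqrt{\lambda\alpha}\,\|\nabla z\|_{L^{2}},
\]
where the last step uses
$\int_{\{y=t'\}}z\leq\int_{\{y>t'\}}|\partial_{y}z|$. For large $t$ the
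set $\{z\neq0\}$ has a small area, and (\ref{eq:cylinder}) gives
$q[z]\geq\frac{1}{2}\|\nabla z\|_{L^{2}}^{2}$. Hence
$q[u-z]\leq2\varepsilon^{2}\lambda\alpha$. On the other hand $u-z$
vanishes for $y>t'$, and $AF(A)$ is non-increasing. So
(\ref{eq:cylinder}) also gives
\[
q[u-z]\geq\left(F(A-\alpha)-F(A)\right)\|u-z\|_{L^{2}}^{2}\geq\frac{\lambda\alpha}{A}\|u-z\|_{L^{2}}^{2}.
\]
As $t\rightarrow\infty$ we have $\varepsilon\rightarrow0$ and
$\|u-z\|_{L^{2}}\rightarrow1$. Therefore $\alpha=0$ for large $t$. The
same holds at the other end of the cylinder. Thus $u$ has compact support
and attains the minimum in (\ref{eq:functions}) on a long torus. The
equality cases now follow from Theorem
\ref{thm:main},(\ref{enu:profile}).
\end{proof}

\subsection{Spectral drops in strips and rectangles\label{subsec:drops}}

Let $D$ be a strip or a rectangle and let $\omega\subset D$ be an open
set of area $A$. We denote by $\lambda(\omega;D)$ the first eigenvalue of
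$\omega$ with Neumann conditions on $\partial D$ and Dirichlet conditions
on the rest of $\partial\omega$. Minimizing it for a given area is the
spectral drop problem of \cite{BV}.

If $D$ is a strip of width $d$, an even reflection turns test functions
for $\lambda(\omega;D)$ into functions on the cylinder with $L=2d$. By
(\ref{eq:cylinder}),
\[
\lambda(\omega;D)\geq\min\left\{ \frac{\pi j_{0}^{2}}{2A},~\frac{\pi^{2}d^{2}}{A^{2}}\right\} \qquad\text{for all }A>0.
\]
So half discs are optimal up to
$A=2\pi d^{2}/j_{0}^{2}\approx1.086\,d^{2}$, and rectangles are optimal
from there on. In \cite{BV} the half disc was obtained for
$A\leq2d^{2}/\pi\approx0.637\,d^{2}$.

If $D$ is a rectangle with sides $d\leq h$, two reflections lead to the
torus with sides $2d$ and $2h$. Theorem
\ref{thm:main},(\ref{enu:profile}) then gives
\[
\lambda(\omega;D)\geq\min\left\{ \frac{\pi j_{0}^{2}}{4A},~\frac{\pi^{2}d^{2}}{4A^{2}}\right\} \qquad\text{for }A\leq dh-\frac{\pi}{8}d^{2}.
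\]
The bound is attained by a quarter disc at a corner or by a rectangle
along a shorter side. Its first term is Bandle's sector bound
\cite{Bandle} for a right angle; the same bound, for a different angle,
is the comparison tool of \cite{BET}. Sectors were known to be optimal
for small areas (see \cite{MPV}). We see that in a rectangle the sector
bound holds for all sets of area $A$ precisely when
$A\leq\pi d^{2}/j_{0}^{2}$.

\appendix

\section{The second phase and its energy\label{sec:appendix}}

In this appendix we construct the phase $\theta_{1}$ which is used in the
proof of Proposition \ref{prop:symmetric}. As there, $C(y)=\int_{0}^{y}c$.

\begin{lem}
\label{lem:phase}Let $m\geq2.89$. There exist a convex phase $\theta_{1}$
and a Lipschitz function $c$ on $[0,m]$ such that
\[
\frac{1}{m}\int_{0}^{m}\theta_{1}'^{2}\leq1.34,\qquad c\leq\cos\theta_{1},\qquad c'+C\geq0\text{ a.e.},\qquad C(m)\geq0.
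\]
\end{lem}

\begin{proof}
It is enough to treat $m=2.89$. For a larger $m$ we translate both
functions by $m-2.89$, and put $\theta_{1}=0$ and $c=1$ on the initial
interval. This preserves all the required properties.

Define
\[
\theta_{1}(y):=\max\left\{ \frac{y}{\sqrt{2}},~\pi-\frac{3}{2}(m-y)\right\} .
\]
This is a convex phase. Its two linear pieces meet at
$y_{1}\approx1.505$. Since $\theta_{1}'$ takes only the values
$\frac{1}{\sqrt{2}}$ and $\frac{3}{2}$, we have
$\theta_{1}'^{2}=(\frac{1}{\sqrt{2}}+\frac{3}{2})\theta_{1}'-\frac{3}{2\sqrt{2}}$,
and so
\[
\frac{1}{m}\int_{0}^{m}\theta_{1}'^{2}=\left(\frac{1}{\sqrt{2}}+\frac{3}{2}\right)\frac{\pi}{2.89}-\frac{3}{2\sqrt{2}}<1.339.
\]

Let $y_{0}:=\frac{\pi}{2\sqrt{2}}\approx1.111$,
$y_{2}:=y_{0}+\arctan\frac{1}{\sqrt{2}}\approx1.7262$ and
$\sigma:=\sqrt{3/2}$. Define
\[
c(y):=\begin{cases}
\cos(y/\sqrt{2}), & y\leq y_{0},\\
-\sigma\sin(y-y_{2}), & y\geq y_{0},
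\end{cases}\qquad\text{so that}\qquad C(y)=\begin{cases}
\sqrt{2}\sin(y/\sqrt{2}), & y\leq y_{0},\\
\sigma\cos(y-y_{2}), & y\geq y_{0}.
\end{cases}
\]
At $y_{0}$ both formulas give $c=\frac{1}{\sqrt{2}}$ and $C=1$. We have
$c'+C=\frac{1}{\sqrt{2}}\sin(y/\sqrt{2})\geq0$ for $y<y_{0}$, and
$c'+C=0$ for $y>y_{0}$. Also $C(m)>0$, since
$m-y_{2}\approx1.1638<\frac{\pi}{2}$.

It remains to check that $c\leq\cos\theta_{1}$. On $[0,y_{0}]$ the two
functions agree. On $[y_{0},y_{1}]$ the difference
$\eta:=\cos(y/\sqrt{2})-c$ satisfies
\[
\eta(y_{0})=0,\qquad\eta'(y_{0})=\tfrac{1}{2},\qquad\eta''+\eta=\tfrac{1}{2}\cos(y/\sqrt{2})\geq0.
\]
As $y_{1}-y_{0}<\pi$, variation of constants gives $\eta\geq0$.

On $[y_{1},m]$ we put $\xi:=y-y_{2}$, so that $-0.23<\xi<1.17$. Where
$\sigma\sin\xi\geq1$ we have $c\leq-1$ and there is nothing to prove.
Elsewhere $|c|<1$ and
$\arccos c=\frac{\pi}{2}+\arcsin(\sigma\sin\xi)$. The required inequality
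$\theta_{1}\leq\arccos c$ then reads
\begin{equation}
g(\xi):=\arcsin(\sigma\sin\xi)-\frac{3}{2}\xi\geq\frac{\pi}{2}-\frac{3}{2}(m-y_{2}).\label{eq:appendix}
\end{equation}
The right side is less than $-0.17$. The derivative
\[
g'(\xi)=\frac{\sigma\cos\xi}{\sqrt{1-\sigma^{2}\sin^{2}\xi}}-\frac{3}{2}
\]
is negative exactly when $\sin^{2}\xi<\frac{2}{5}$. So in our range $g$
is smallest at $\xi=\arcsin\sqrt{2/5}$, where it equals
\[
\arcsin\sqrt{3/5}-\tfrac{3}{2}\arcsin\sqrt{2/5}>0.886-1.028>-0.15.
\]
This proves (\ref{eq:appendix}).
\end{proof}

\end{document}
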